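\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{Thm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\ch}{ch}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\dvol}{\mathrm{dvol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{The local index theorem for geometric operators without chirality}
\author{Claude}
\date{Autonomous unpublished manuscript}

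\begin{document}
\maketitle

\begin{abstract}
Richtsfeld proved the local index theorem for chiral geometric operators of first order. We treat natural elliptic operators of any order, with no chirality assumption. Up to a term tending to zero, the pointwise heat supertrace is the Atiyah--Singer integrand plus finitely many natural divergences. These vanish if and only if they vanish on products with a circle, and they can always be removed by a natural unitary conjugation. Without such a conjugation, the local index theorem holds for all geometric operators exactly in dimensions at most three. Among geometric operators with irreducible domain it fails for a single family, in dimension four, and we compute the error.
\end{abstract}

\section{Introduction}

The index of an elliptic operator is the integral of the supertrace of its heat kernel, at any positive time. McKean and Singer \cite{MS} asked whether, for the de Rham complex, the integrand itself converges to a characteristic form as time tends to zero. Patodi \cite{Pat} showed that it does. Gilkey \cite{G73} and Atiyah, Bott and Patodi \cite{ABP} obtained this \emph{local index theorem} for the other classical complexes by invariant theory. Later proofs, such as Getzler's (see \cite{BGV}), use the Clifford relations and are tied to operators of Dirac type.

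Richtsfeld \cite{R} carried Gilkey's method beyond Dirac type. He considers \emph{geometric operators}, the elliptic operators obtained by composing the Levi-Civita connection with an equivariant symbol. He proves the local index theorem, with an arbitrary twisting bundle, for those which are \emph{chiral}, meaning that a change of orientation exchanges domain and target. This covers the Rarita--Schwinger operator and the higher Dirac operators. To our knowledge it is the most general result of its kind. Chirality is not necessary, as Patodi's theorem shows, so one may ask whether the local index theorem holds for every geometric operator.

The theorem is known to fail in the presence of additional geometric data, for instance for the Dolbeault complex of a non-K\"ahler metric \cite{GNP} and for the de Rham complex with a general connection \cite{BGKS}. These examples do not decide the question. Heat coefficients of natural operators with non-scalar symbol have been studied in \cite{GBF,AB}, and Endo \cite{Endo} found that the total derivative term in the trace anomaly of the Maxwell field depends on the gauge parameter. The same mechanism will give a negative answer. The purpose of this article is to determine what is true instead.

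We now describe the results. Let $G_n$ be $\mathrm{SO}(n)$ or $\mathrm{Spin}(n)$, where $n\geq2$, and let $G=G_n\times\mathrm U(m)$. A \emph{$G$-manifold} is a closed oriented Riemannian $n$-manifold $M$, with a spin structure if $G_n=\mathrm{Spin}(n)$, together with a hermitian bundle $E$ of rank $m$ with a unitary connection. It is a \emph{cylinder} if it is a Riemannian product $N\times S^1$ and $E$ and its connection are pulled back from $N$. A unitary representation $V$ of $G$ gives a bundle $VM$ with a connection $\nabla$, and we put $\Delta=\nabla^*\nabla$.

We consider natural elliptic operators $A\colon C^\infty(V^+M)\to C^\infty(V^-M)$, where $V^\pm\ne0$. They may be differential or pseudodifferential (Definition \ref{def:natural}), and they include all geometric operators twisted with $E$. Set
\[
D=\begin{pmatrix}0&A^*\\A&0\end{pmatrix},\qquad
h_A(t,x)=\str e^{-tD^2}(x,x)=\tr e^{-tA^*A}(x,x)-\tr e^{-tAA^*}(x,x).
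\]
For $n=2l$ define the function $\alpha$ by the Chern--Weil form
\begin{equation}\label{eq:alpha}
\alpha\,\dvol=(-1)^l\Big(\frac{\ch(V^+)-\ch(V^-)}{\chi}\,\hat A^2\Big)_n,
\end{equation}
where $\chi$ is the Euler form. For odd $n$ let $\alpha=0$. We say that $A$ \emph{satisfies the local index theorem} if $h_A(t,x)\to\alpha(x)$ as $t\searrow0$ at every point of every $G$-manifold.

\begin{Thm}
Let $A$ be a natural elliptic operator of order $d\geq1$.
\begin{enumerate}
\item[(a)] There are natural vector fields $X_k$, independent of the orientation, such that uniformly on every $G$-manifold
\[
h_A(t,\cdot)=\alpha+\sum_{\substack{4\leq k\leq n\\ k\ \mathrm{even}}}t^{\frac{k-n}{2d}}\dv X_k+o(1).
\]
\item[(b)] The operator $A$ satisfies the local index theorem if and only if $h_A(t,x)\to0$ on all cylinders. This is the case for chiral operators of any order, and for every $A$ if $n\leq3$.
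\item[(c)] There is always a natural unitary operator $U$, with $U-1$ of order at most $-3$, such that $AU$ satisfies the local index theorem. More generally, $U$ can be chosen so that $AU$ has any prescribed $X_k$ in (a).
\end{enumerate}
For first-order geometric operators the following holds in addition.
\begin{enumerate}
\item[(d)] For every $n\geq4$ some geometric operator violates the local index theorem. For every $n\geq5$ there is one for which $h_A$ is unbounded.
\item[(e)] A geometric operator whose domain is an irreducible representation of $G_n$, twisted with $E$, satisfies the local index theorem, with one family of exceptions. The exceptions occur for $n=4$. Up to orientation they are the operators $B_j(z,z')$ of Example \ref{ex:B} with $|z|\neq|z'|$, for which
\[
\lim_{t\searrow0}h_A(t,\cdot)=\alpha+m\,\frac{j(j+2)}{288\pi^2}\,\log\Big|\frac z{z'}\Big|\;\Delta\scal .
\]
\end{enumerate}
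\end{Thm}

The main theorem of \cite{R} is the first-order chiral case of (b). In (c), replacing $A$ by $AU$ conjugates $D$ by $U\oplus1$, so it changes neither the spectrum nor the principal symbol. The order $-3$ is optimal. The family in (e) contains the Atiyah--Hitchin--Singer operator $(\mathrm d^*,\mathrm d^+)$ with the usual norms on forms. For $n=4,5$ the only obstruction is one real number, and Proposition \ref{prop:kappa} expresses it in terms of the symbol for every geometric operator. For $n\geq6$ and reducible domain, (b) amounts to finitely many equations, which we give recursively and not in closed form.

The proof splits each heat coefficient into parts which are odd and even under a change of orientation. The odd part is treated as in \cite{ABP,R}. For the even part we adapt Gilkey's characterizations of the Euler form \cite{G73,G75,Gbook}; the use of products with a circle is his idea. This is done in Section \ref{sec:inv}. Section \ref{sec:op} introduces the operators. In Section \ref{sec:heat} we compute how lower-order terms change the heat coefficients. Parts (a)--(c) are proved in Section \ref{sec:lit}, and parts (d) and (e) in Section \ref{sec:first}.

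\section{Invariant theory}\label{sec:inv}

A \emph{normal trivialization} centered at a point consists of oriented normal coordinates and radially parallel orthonormal frames. In it, the Taylor series of the metric and of the connection form of $E$ are
\[
g_{ij}=\delta_{ij}+\sum_{w\geq2}g^{(w)}_{ij}(x),\qquad \theta_j=\sum_{w\geq2}\theta_j^{(w)}(x),
\]
with $g^{(w)}$ homogeneous of degree $w$ and $\theta^{(w)}$ of degree $w-1$. They are subject only to the linear, $\mathrm{GL}(n)$-invariant conditions $\sum_jx^jg_{ij}^{(w)}=0$ and $\sum_jx^j\theta_j^{(w)}=0$. By cutting off, any finite set of such data is realized on a torus with $E$ trivial.

We give the coefficients of $g^{(w)}$ and $\theta^{(w)}$ the weight $w$. A \emph{polynomial of weight $k$} is a polynomial function of these coefficients which is homogeneous of weight $k$. Polynomials of weight one are zero.

\begin{defin}
An \emph{invariant} of weight $k$ is a real $\mathrm{SO}(n)\times\mathrm U(m)$-invariant polynomial of weight $k$. It is \emph{even} if reflections preserve it, and \emph{odd} if they change its sign. A \emph{natural tensor} of weight $k$ is an $\mathrm O(n)\times\mathrm U(m)$-equivariant polynomial of weight $k$ with values in a tensor power of $\R^n$. If the values lie in $\R^n$, it is a \emph{natural vector field}.
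\end{defin}

Let $R$ and $F$ be the curvature tensors of $M$ and $E$. By Weyl's theorem, natural tensors are linear combinations of contractions of products of the metric, of tensors $\nabla^jR$, and of real and imaginary parts of traces of products of tensors $\nabla^jF$. Here $\nabla^jR$ and $\nabla^jF$ have weight $j+2$; see \cite{ABP}.

Every invariant is the sum of an even and an odd one. Odd invariants vanish on cylinders, because reflection of the circle fixes the data. Even invariants of odd weight are zero, because $-\mathrm{id}$ acts by $(-1)^k$ in weight $k$. If $I$ is odd of weight $k$, then the form $I\,\dvol$ does not depend on the orientation, and it is multiplied by $\lambda^{n-k}$ under $g\mapsto\lambda^2g$. Gilkey's theorem on form-valued invariants therefore reads as follows.

\begin{thm}[{\cite{G73}, \cite[Theorem II]{ABP}}]\label{thm:gilkey}
An odd invariant $I$ of weight $k<n$ is zero. If $k=n$, then $I\,\dvol$ is a polynomial in the Pontryagin forms of $M$ and the Chern forms of $E$.
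\end{thm}

For invariants of the metric alone, the remaining results of this section are due to Gilkey \cite{G73,G75,Gbook}. We give the arguments with the bundle $E$ included.

\begin{lemma}\label{lem:euler}
Let $I\neq0$ be an even invariant of weight $k\leq n$ which vanishes on all cylinders. Then $k=n$ is even and $I\,\dvol$ is a multiple of the Euler form.
\end{lemma}

\begin{proof}
Decompose $I=\sum_\mu I_\mu$ under the diagonal matrices in $\mathrm{GL}(n)$, so that the index $j$ occurs $\mu_j$ times in each monomial of $I_\mu$. Invariance under reflections makes every $\mu_j$ even. The sum of the terms with $\mu_n=0$ is the value of $I$ on a cylinder, and so it is zero. Permuting the coordinates, we get $\mu_j\geq2$ for all $j$ whenever $I_\mu\ne0$.

A coefficient of $g^{(w)}$ carries $w+2$ indices, and one of $\theta^{(w)}$ carries $w$. For a monomial with $f$ metric factors we have $2f\le k$, and hence
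\[
2n\leq\textstyle\sum_j\mu_j=k+2f\leq2k\leq2n .
\]
Equality holds throughout. Thus $k=n=2f$, all $\mu_j$ equal $2$, and $I$ is a polynomial of degree $n/2$ in $g^{(2)}$, or equivalently in $R$.

It follows that $I$ transforms by $\det^2$ under diagonal matrices and under orthogonal matrices. These generate $\mathrm{GL}(n)$. By the first fundamental theorem for $\mathrm{SL}(n)$, the invariant $I$ is a combination of contractions of $R^{\otimes n/2}$ with two copies of the alternating tensor $\epsilon$. The alternation of $R$ over three indices is zero, so in a nonzero contraction each $\epsilon$ takes exactly two indices from each factor. By the symmetries of $R$ and the identity $R_{ikjl}-R_{jkil}=R_{ijkl}$, such a contraction is a multiple of
\[
\epsilon^{i_1\dots i_n}\epsilon^{j_1\dots j_n}R_{i_1i_2j_1j_2}\cdots R_{i_{n-1}i_nj_{n-1}j_n},
\]
which is a multiple of the Euler integrand.
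\end{proof}

\begin{lemma}\label{lem:div}
Let $I$ be an even invariant of weight $k$ in dimension $q\neq k$. If its integral over the $q$-torus vanishes for all metrics and connections, then $I=\dv X$ for a natural vector field $X$ of weight $k-1$.
\end{lemma}

\begin{proof}
Vary the metric by $g_\varepsilon=e^{2\varepsilon u}g$ and keep the connection on $E$ fixed. Differentiating the expression of $I$ by contractions gives
\[
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}(I\,\dvol)(g_\varepsilon)=\Big((q-k)\,uI+\sum_{j\geq1}\langle T_j,\nabla^ju\rangle\Big)\dvol
\]
with natural tensors $T_j$ of weight $k-j$. The first term is found by taking $u$ constant. Integration by parts yields $\int u\,((q-k)I+\dv Y)\,\dvol=0$, where $Y=\sum_j(-1)^j\dv^{j-1}T_j$. Since $u$ is arbitrary and all jets occur on the torus, $I=\dv Y/(k-q)$.
\end{proof}

\begin{prop}\label{prop:inv}
Let $I$ be an invariant of weight $k\leq n$ whose integral over every $G$-manifold is zero. Then $I=\dv X$ for a natural vector field $X$ of weight $k-1$. In particular, $I$ is even. Moreover:
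\begin{enumerate}
\item[(i)] $I=0$ if $k$ is odd or $k<4$, and $I$ is a multiple of $\Delta\scal$ if $k=4$;
\item[(ii)] $I=0$ if $I$ vanishes on all cylinders.
\end{enumerate}
\end{prop}

\begin{proof}
If $k<n$, then $I$ is even by Theorem \ref{thm:gilkey}, and Lemma \ref{lem:div} applies.

Let $k=n$. The restriction of $I$ to cylinders is an even invariant $I'$ of weight $n$ in dimension $n-1$, with vanishing integrals. Lemma \ref{lem:div} gives $I'=\dv X'$. Express $X'$ by contractions, and let $X$ be given by the same expression in dimension $n$. The even part of $I-\dv X$ vanishes on cylinders. By Lemma \ref{lem:euler} and Theorem \ref{thm:gilkey}, $I-\dv X$ is zero for odd $n$, while for even $n$
\[
(I-\dv X)\,\dvol=c\,\chi+\Pi,
\]
where $\Pi$ is a polynomial in the Pontryagin forms and the Chern forms $c_1,\dots,c_m$. The integral of this form is always zero. The sphere with trivial $E$ gives $c=0$. By Thom's theorem, $\Omega^{\mathrm{Spin}}_n(B\mathrm U(m))\otimes\mathbb Q\cong H_n(B\mathrm{Spin}\times B\mathrm U(m);\mathbb Q)$, see \cite{Stong}. In other words, the mixed Pontryagin--Chern numbers of closed spin manifolds with a bundle of rank $m$ are linearly independent. Hence $\Pi=0$.

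To prove (i), recall that even invariants of odd weight vanish, and note that there is no nonzero natural vector field of weight less than two. A natural vector field of weight three is linear in $\nabla R$ and $\nabla F$. By the Bianchi identity it is a combination of $\grad\scal$ and the field dual to $\mathrm d^*(i\tr F)$. The latter has no divergence. Part (ii) follows from Lemma \ref{lem:euler}, since the Euler form has nonzero integral over an even-dimensional sphere.
\end{proof}

\section{Natural operators}\label{sec:op}

\subsection{Natural operators and their properties}

The following definition is a version for bundles of Ponge's Riemannian invariant pseudodifferential operators \cite{Ponge}.

\begin{defin}\label{def:natural}
Let $V,V'$ be unitary representations of $G$ and let $d\in\Z$. A \emph{natural operator of degree $d$} assigns to each $G$-manifold, compatibly with isomorphisms, a classical pseudodifferential operator $A\colon C^\infty(VM)\to C^\infty(V'M)$ of order at most $d$, subject to the following condition. If $\sum_{j\geq0}a_{d-j}(x,\xi)$ is its symbol in a normal trivialization, then $\partial_x^\beta a_{d-j}(0,\xi)$ is a polynomial of weight $j+|\beta|$. The coefficients of this polynomial are smooth functions of $\xi\neq0$ which do not depend on the manifold or the trivialization.
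\end{defin}

In particular, $a_d(\xi):=a_d(0,\xi)$ is a fixed $G$-equivariant function. We call $A$ \emph{elliptic of order $d$} if $a_d(\xi)$ is invertible for $\xi\neq0$. In general the order may be smaller than the degree.

\begin{lemma}\label{lem:closure}
The covariant derivative is natural of degree $1$. Contraction with a natural tensor of weight $k$ is natural of degree $k$. Adjoints, products, and sums of equal degree of natural operators are natural, and degrees add under products. The Green operator $\Delta^{-1}$ is natural of degree $-2$. If $Y$ is natural of degree $0$ and has negative order, then $e^Y$ is natural of degree $0$.
\end{lemma}

\begin{proof}
At the center of a normal trivialization, the derivatives of order $j$ of the radially parallel frame and of $\sqrt{\det g}$ are polynomials of weight $j$. Those of the connection forms are polynomials of weight $j+1$; see \cite[Appendix II]{ABP}. This gives the first two assertions.

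The symbol of a product is
\[
a\#a'=\sum_\beta\frac1{\beta!}\,\partial_\xi^\beta a\,D_x^\beta a',\qquad D_x=-i\partial_x .
\]
The term $\partial_\xi^\beta a_{d-j}D_x^\beta a'_{d'-j'}$ has homogeneity $d+d'-(j+j'+|\beta|)$ in $\xi$ and weight $j+j'+|\beta|$ at $x=0$. Each further $x$-derivative adds one to the weight. The same count applies to the formula for the adjoint and to the recursion for a parametrix. Finally, $e^Y$ is a classical operator with $e^Y\sim\sum Y^j/j!$, and only finitely many terms contribute to each homogeneous component.
\end{proof}

\subsection{Geometric operators and chirality}

Following \cite{R}, a \emph{geometric operator} is an operator $A=\sum_j\sigma(e_j)\nabla_{e_j}$, where $\sigma\colon\R^n\to\mathrm{Hom}(V^+,V^-)$ is linear, $G$-equivariant and invertible away from $0$. It is natural and elliptic of order one. If $V^\pm$ are representations of $G_n$ alone, twisting with $E$ means passing to $V^\pm\otimes\C^m$ and $\sigma\otimes1$.

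The adjoint $A^*$ is the geometric operator of $-\sigma^*$. Hence
\[
D=\sum_j\gamma(e_j)\nabla_{e_j},\qquad\gamma(\xi)=\begin{pmatrix}0&-\sigma(\xi)^*\\\sigma(\xi)&0\end{pmatrix}.
\]
The operator is \emph{of Dirac type} if $\gamma(\xi)^2=-|\xi|^2$.

\begin{defin}
Let $n$ be even, and let $H_n\supset G_n$ be $\mathrm O(n)$ or $\mathrm{Pin}(n)$. A natural elliptic operator $A$ is \emph{chiral} if $V^+\oplus V^-$ extends to a representation of $H_n\times\mathrm U(m)$ such that $H_n\setminus G_n$ exchanges $V^+$ and $V^-$, and the polynomials describing the symbol of $D$ are equivariant under this larger group.
\end{defin}

The twisted chiral geometric operators of \cite{R} are chiral in this sense, since for them $\gamma$ is $H_n$-equivariant.

\subsection{Geometric operators with irreducible domain}

Let $V_\lambda$ be the irreducible representation of $G_n$ with highest weight $\lambda=(\lambda_1,\dots,\lambda_l)$, where $l=\lfloor n/2\rfloor$. The tensor product $\R^n\otimes V_\lambda$ is multiplicity free. Its summands have highest weights of the form $\lambda\pm\epsilon_i$, or possibly $\lambda$ if $n$ is odd \cite{Fegan}. For even $n$ and $\lambda_l=\pm\frac12$, put $\bar\lambda=(\lambda_1,\dots,\lambda_{l-1},-\lambda_l)$. The geometric operator from $V_\lambda$ to $V_{\bar\lambda}$, which is unique up to a scalar, is one half of a \emph{higher Dirac operator}. These operators are chiral \cite[Section 3.4]{R}.

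\begin{example}\label{ex:B}
Let $n=4$, let $S^\pm$ be the half-spin representations, and put $S_q=\mathrm{Sym}^qS^+$. For $j\geq1$, the Dirac operator twisted with $S_j$ is a geometric operator $B_j$ with
\[
V^+=S^-\otimes S_j,\qquad V^-=S^+\otimes S_j=S_{j-1}\oplus S_{j+1}.
\]
For $z,z'\in\C\setminus\{0\}$, let $B_j(z,z')$ be $B_j$ followed by multiplication by $z$ on $S_{j-1}$ and by $z'$ on $S_{j+1}$. For odd $j$ no spin structure is needed.
\end{example}

The next proposition corresponds to the list of elliptic generalized gradients which is derived in \cite{R} from the work of Branson \cite{Branson}. We give a direct proof.

\begin{prop}\label{prop:list}
Let $n\geq4$, and let $A$ be a geometric operator between representations of $G_n$, with $V^+=V_\lambda$ irreducible. Then one of the following holds.
\begin{enumerate}
\item[(i)] $n$ is odd, $V^-\cong V^+$, and $A^*$ is a scalar multiple of $A$.
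\item[(ii)] $n$ is even, and $A$ is a multiple of one half of a higher Dirac operator.
\item[(iii)] $n=4$, and $A$ is some $B_j(z,z')$, possibly with $S^+$ and $S^-$ exchanged.
\end{enumerate}
\end{prop}

\begin{proof}
By the branching rule \cite[Section 8.1]{GW}, the restriction of $V_\lambda$ to $G_{n-1}$ is multiplicity free. Its highest weights $\kappa$ have entries in $\lambda_1+\Z$ and form the box $Q(\lambda)$ given by
\[
\lambda_i\geq\kappa_i\geq|\lambda_{i+1}|\quad(1\le i<l),\qquad\text{and also }|\kappa_l|\leq\lambda_l\text{ if $n$ is odd.}
\]
The map $\sigma(e_n)$ is an isomorphism of $G_{n-1}$-modules. So $Q(\lambda)$ is the disjoint union of the boxes $Q(\mu)$ of the irreducible summands $V_\mu$ of $V^-$. Each $V_\mu$ occurs in $\R^n\otimes V_\lambda$, because $\sigma$ maps this module onto $V^-$.

Let $n$ be odd. The inclusion $Q(\mu)\subset Q(\lambda)$ leaves only $\mu=\lambda$ and $\mu=\lambda-\epsilon_1$. The box of the latter misses the face $\kappa_1=\lambda_1$. Hence $\mu=\lambda$ occurs, and it is the only summand. Multiplicity one gives (i).

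Let $n$ be even. The inclusion leaves $\mu=\lambda-\epsilon_1$, and $\mu=\lambda\pm\epsilon_l$ with $|\mu_l|\geq|\lambda_l|$. If a summand of the second kind has $|\mu_l|=|\lambda_l|$, then $\lambda_l=\pm\frac12$, $\mu=\bar\lambda$ and $Q(\mu)=Q(\lambda)$. This is case (ii).

Otherwise each $Q(\mu)$ arises from $Q(\lambda)$ by deleting either the face $\kappa_1=\lambda_1$ or the face $\kappa_{l-1}=|\lambda_l|$. For $l\geq3$ these faces have a common point, which is then not covered. So $l=2$, and the interval $Q(\lambda)$ is the disjoint union of the two sets obtained by deleting one endpoint. This forces $\lambda_1=|\lambda_2|+1$. Up to a reflection, $\lambda=(\nu+1,\nu)$ with $\nu\geq0$, and $V^-=V_{(\nu,\nu)}\oplus V_{(\nu+1,\nu+1)}$. These are the modules of Example \ref{ex:B} with $j=2\nu+1$, and multiplicity one gives (iii).
\end{proof}

\section{The heat kernel expansion}\label{sec:heat}

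Let $P\geq0$ be a self-adjoint elliptic classical operator of order $2d>0$ on a closed manifold, with local symbol $p\sim\sum_jp_{2d-j}$. Give the parameter $\lambda$ the homogeneity $2d$. The formal inverse $b=\sum_{k\geq0}b_k$ of $p-\lambda$ with respect to $\#$, with $b_k$ of homogeneity $-2d-k$, is given by
\begin{equation}\label{eq:rec}
b_0=(p_{2d}-\lambda)^{-1},\qquad
b_k=-\sum_{\substack{|\beta|+j+j'=k\\ j<k}}\frac1{\beta!}\,\partial_\xi^\beta b_j\;D_x^\beta p_{2d-j'}\;b_0 .
\end{equation}
We use the following standard result \cite{Seeley}, \cite[Sections 3.3 and 4.2]{Grubb}; for differential operators see also \cite[Section 1.8]{Gbook}. Uniformly in $x$,
\begin{equation}\label{eq:exp}
e^{-tP}(x,x)=\sum_{k=0}^nt^{\frac{k-n}{2d}}\,\Phi_k(P)(x)+o(1)\qquad(t\searrow0),
\end{equation}
and in a normal trivialization centered at $x$
\begin{equation}\label{eq:Phi}
\Phi_k(P)(x)=(2\pi)^{-n}\int_{\R^n}\frac1{2\pi i}\oint e^{-\lambda}\,b_k(0,\xi,\lambda)\,d\lambda\,d\xi .
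\end{equation}
The contour runs clockwise around the spectrum of $p_{2d}(0,\xi)$. For $k\geq1$ every term of $b_k$ contains at least two factors $b_0$. The contour integral is therefore $O(|\xi|^{2d-k})$ near $\xi=0$, and \eqref{eq:Phi} converges for $k\leq n$.

For a natural elliptic operator $A$ of order $d\geq1$ and $0\le k\le n$, put
\[
\omega_k(A)=\tr\Phi_k(A^*A)-\tr\Phi_k(AA^*).
\]

\begin{prop}\label{prop:weight}
The coefficient $\omega_k(A)$ is an invariant of weight $k$. If $A$ is chiral, it is odd.
\end{prop}

\begin{proof}
By Lemma \ref{lem:closure}, $D^2$ is natural of degree $2d$. Differentiating \eqref{eq:rec} and using induction, we see that $\partial_x^\beta b_k(0,\xi,\lambda)$ is a polynomial of weight $k+|\beta|$ with universal coefficients. The integration in \eqref{eq:Phi} acts on the coefficients only. By \eqref{eq:exp}, the value of $\omega_k(A)$ is real and independent of the normal trivialization, so $\omega_k(A)$ is an invariant.

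If $A$ is chiral, the recursion is equivariant under $H_n$, and so is $\Phi_k(D^2)$. Conjugation by an element of $H_n\setminus G_n$ changes the sign of the supertrace.
\end{proof}

We next compute the effect of lower-order terms. Let $k$ be even with $4\leq k\leq n$, and let $Z$ be a natural vector field of weight $k-1$. On $V^+M$ define
\begin{equation}\label{eq:U}
T=\nabla_Z\Delta^{-k/2},\qquad Y=\tfrac12(T-T^*),\qquad U_Z=e^Y .
\end{equation}
These operators are natural of degree $0$, and $U_Z$ is unitary. The operator $Y$ has order $1-k$ and scalar principal symbol
\[
y_{1-k}(x,\xi)=i\,\xi(Z)\,|\xi|^{-k}.
\]

\begin{prop}\label{prop:pert}
Let $A,A'$ be natural elliptic operators of order $d\geq1$ from $V^+$ to $V^-$, and let $k$ and $Z$ be as above.
\begin{enumerate}
\item[(i)] If $A'-A$ has order at most $d-k$, then $\omega_j(A')=\omega_j(A)$ for $j\leq k$.
\item[(ii)] Suppose that $A'-A$ has order $d+1-k$ and principal symbol $a_d\,y_{1-k}$. Then $\omega_j(A')=\omega_j(A)$ for $j<k$, and
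\[
\omega_k(A')=\omega_k(A)-C_k\dv Z,\qquad
C_k=\frac{2d}{n(2\pi)^n}\int_{\R^n}|\xi|^{-k}\tr\big(a_d^*a_d\,e^{-a_d^*a_d}\big)\,d\xi>0 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $q$ be the component of homogeneity $d-k$ of the symbol of $A'-A$. When $A^*A$ is replaced by $A'^*A'$, the $b_j$ with $j<k$ do not change. By \eqref{eq:rec}, $b_k$ changes by
\[
-b_0(a_d^*q+q^*a_d)b_0=\frac d{d\varepsilon}\Big|_{\varepsilon=0}\big((a_d+\varepsilon q)^*(a_d+\varepsilon q)-\lambda\big)^{-1}.
\]
For $AA^*$ we get the same expression with the two factors exchanged. The two have the same trace, since $L^*L$ and $LL^*$ are isospectral for every square matrix $L$.

(ii) Since $2-2k\leq-k$, the difference $A'-AU_Z$ has order at most $d-k$. By (i) we may assume that $A'=AU_Z$. Then $A'A'^*=AA^*$ and $A'^*A'=U_Z^{-1}A^*AU_Z$.

Let $b$ be the formal resolvent symbol of $A^*A$, and let $y$ be the full symbol of $Y$. The formal resolvent symbol of $A'^*A'$ is the conjugate of $b$ by the symbol of $U_Z$. It equals $b+b\#y-y\#b$ up to terms of homogeneity at most $-2d-2(k-1)$, which is less than $-2d-k$. As $y_{1-k}$ is scalar, the $b_j$ with $j<k$ do not change, and $b_k$ changes by
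\[
[b_0,y_{-k}]+\frac1i\sum_j\big(\partial_{\xi_j}b_0\;\partial_{x^j}y_{1-k}-\partial_{\xi_j}y_{1-k}\;\partial_{x^j}b_0\big).
\]
The commutator has no trace. At the center, $\partial_xb_0$ has weight one and so vanishes, while $\partial_{x^j}y_{1-k}=i\,\xi(\nabla_jZ)|\xi|^{-k}$. Therefore \eqref{eq:Phi} gives
\[
\omega_k(A')-\omega_k(A)=(2\pi)^{-n}\int_{\R^n}\sum_j\partial_{\xi_j}f(\xi)\;\xi(\nabla_jZ)\,|\xi|^{-k}\,d\xi,\qquad f=\tr e^{-a_d^*a_d}.
\]
By equivariance $f$ is radial. The integral is thus $\frac1n\dv Z\int|\xi|^{-k}\sum_j\xi_j\partial_{\xi_j}f\,d\xi$. Finally, $\sum_j\xi_j\partial_{\xi_j}f=-2d\tr(a_d^*a_d\,e^{-a_d^*a_d})$ by homogeneity.
\end{proof}

\section{The local index theorem}\label{sec:lit}

Let $A$ be a natural elliptic operator of order $d\geq1$. The integral of $h_A(t,\cdot)$ is $\ind A$ for all $t$. By \eqref{eq:exp}, the integral of $\omega_k(A)$ is zero for $k<n$ and equals $\ind A$ for $k=n$.

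If $n$ is even, we use the Atiyah--Singer theorem for symbols associated with a $G$-structure \cite[Proposition 2.17]{AS}. It states that $\ch(V^+)-\ch(V^-)$ is divisible by $\chi$ as a universal characteristic class of $G$, so that \eqref{eq:alpha} is defined, and that $\ind A=\int_M\alpha\,\dvol$. If $n$ is odd, every invariant of weight $n$ vanishes by parity and Theorem \ref{thm:gilkey}, so $\omega_n(A)=0=\alpha$.

\begin{defin}
The \emph{defects} of $A$ are the invariants $\delta_k(A)=\omega_k(A)$ for $k<n$, and $\delta_n(A)=\omega_n(A)-\alpha$.
\end{defin}

All defects have vanishing integrals. Propositions \ref{prop:inv} and \ref{prop:weight} now give part (a) of the Main Theorem.

\begin{thm}\label{thm:expansion}
Each defect $\delta_k(A)$ is the divergence of a natural vector field $X_k$ of weight $k-1$. It vanishes if $k$ is odd or $k<4$, and $\delta_4(A)$ is a constant multiple of $\Delta\scal$. Uniformly on every $G$-manifold,
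\[
h_A(t,\cdot)=\alpha+\sum_{\substack{4\leq k\leq n\\ k\ \mathrm{even}}}t^{\frac{k-n}{2d}}\,\delta_k(A)+o(1).
\]
\end{thm}

\begin{thm}\label{thm:criterion}
The following are equivalent.
\begin{enumerate}
\item[(i)] $A$ satisfies the local index theorem.
\item[(ii)] $h_A(t,x)\to0$ as $t\searrow0$ at every point of every cylinder.
\item[(iii)] All defects of $A$ are zero.
\end{enumerate}
\end{thm}

\begin{proof}
On a cylinder $N\times S^1$ all curvature forms are pulled back from $N$, so $\alpha=0$. Hence (i) implies (ii). If (ii) holds, then by Theorem \ref{thm:expansion} every defect vanishes on cylinders, and Proposition \ref{prop:inv}(ii) gives (iii). By Theorem \ref{thm:expansion}, (iii) implies (i).
\end{proof}

The defects lie in finite-dimensional spaces. Condition (iii) is therefore a finite system of equations, computed by \eqref{eq:rec} and \eqref{eq:Phi}. The next corollary completes the proof of part (b). Its last case is classical.

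\begin{cor}\label{cor:positive}
The local index theorem holds for every natural elliptic operator if $n\leq3$, for chiral operators of any order, and for geometric operators of Dirac type.
\end{cor}

\begin{proof}
For $n\leq3$ the sum in Theorem \ref{thm:expansion} is empty. If $A$ is chiral, all $\omega_k(A)$ are odd and hence vanish on cylinders. If $A$ is of Dirac type, then on a cylinder $D=D_N+\gamma(e_n)\nabla_{e_n}$, where $e_n$ is tangent to the circle and $\gamma(e_n)$ anticommutes with $D_N$. The odd bundle automorphism $\gamma(e_n)$ commutes with $D^2=D_N^2-\nabla_{e_n}^2$, so $h_A=0$.
\end{proof}

\begin{rmk}
If $n=4$, the limit of $h_A$ always exists. If $n\le5$, then $h_A\to\alpha$ for every $A$ on manifolds of constant scalar curvature.
\end{rmk}

We now prove part (c), together with a version for differential operators. It shows that Theorem \ref{thm:expansion} lists all the restrictions on the defects.

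\begin{thm}\label{thm:prescribe}
For each even $k$ with $4\leq k\leq n$, let $Z_k$ be a natural vector field of weight $k-1$.
\begin{enumerate}
\item[(i)] There is a natural unitary operator $U$ on $V^+M$, with $U-1$ of order at most $-3$, such that $\delta_k(AU)=\dv Z_k$ for all these $k$.
\item[(ii)] If $A$ is a differential operator and $N\geq n/2$ is an integer, there is a natural differential operator $A'$ with principal symbol $|\xi|^{2N}a_d(\xi)$ such that $\delta_k(A')=\dv Z_k$ for all these $k$.
\end{enumerate}
With all $Z_k=0$, the operators $AU$ and $A'$ satisfy the local index theorem.
\end{thm}

\begin{proof}
Start with $A'=A$ in case (i), and with $A'=A\Delta^N$ in case (ii). We modify $A'$ successively for $k=4,6,\dots$. At step $k$, Theorem \ref{thm:expansion} applied to the current operator gives $\delta_k(A')=\dv X_k$. Put $Z=(X_k-Z_k)/C_k$, where $C_k>0$ is the constant of Proposition \ref{prop:pert} for $A'$. Replace $A'$ by
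\[
A'U_Z\quad\text{in case (i)},\qquad A'+A\nabla_Z\Delta^{N-k/2}\quad\text{in case (ii)}.
\]
In both cases the new operator is natural, it has the same principal symbol and the same $\alpha$, and Proposition \ref{prop:pert}(ii) applies. So the $k$-th defect becomes $\dv Z_k$, and the earlier defects do not change. In case (i), let $U$ be the product of the $U_Z$. Each factor differs from the identity by an operator of order at most $1-k\leq-3$.
\end{proof}

\begin{rmk}
By Proposition \ref{prop:pert}(i), a natural $U$ with $U-1$ of order at most $-4$ leaves $\delta_4$ unchanged. Operators with $\delta_4\neq0$ exist for every $n\geq4$ by Corollary \ref{cor:forms}, so the order $-3$ cannot be lowered.
\end{rmk}

\section{The defects of geometric operators}\label{sec:first}

We identify $\Lambda^2\R^n$ with $\mathfrak{so}(n)$ by $(u\wedge v)w=\langle u,w\rangle v-\langle v,w\rangle u$. We write $\rho$ for the action of $\mathfrak{so}(n)$ on $V^+\oplus V^-$, and $\gamma_a=\gamma(e_a)$.

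\subsection{The first defect in terms of the symbol}

\begin{prop}\label{prop:kappa}
Let $A$ be a geometric operator and $n\geq4$. For $\eta\in\R^n$ put $\beta(\eta)=\sum_a\gamma_a\,\rho(\eta\wedge e_a)$ and
\[
K(\eta)=(2\pi)^{-n}\int_{\R^n}\int_0^1\str\Big[\gamma(\eta)\,e^{r\gamma(\xi+\eta)^2}\big(\beta(\eta)-\gamma(\xi)\big)\,e^{(1-r)\gamma(\xi)^2}\Big]\,dr\,d\xi .
\]
Then
\[
\delta_4(A)=\frac{\partial_{\eta_1}^4K(0)}{48(n-1)}\,\Delta\scal .
\]
For $n=4,5$, the operator $A$ satisfies the local index theorem if and only if $\partial_{\eta_1}^4K(0)=0$.
\end{prop}

\begin{proof}
We know that $\delta_4(A)=c\,\Delta\scal$. To find $c$, take the flat torus $\R^n/2\pi\Z^n$ with trivial $G$-structure, and the metrics $e^{2\varepsilon u}g$. In the frame $e^{-\varepsilon u}\partial_a$,
\[
D_\varepsilon=e^{-\varepsilon u}\big(D+\varepsilon\,\beta(\grad u)\big).
\]
A dot denotes the derivative at $\varepsilon=0$. It is linear in $u$, so we may take $u=e^{i\langle\eta,x\rangle}$ with $\eta\in\Z^n$. On plane waves of frequency $\xi$, the operator $D$ acts as $i\gamma(\xi)$, and $\dot D$ acts as $iu\,(\beta(\eta)-\gamma(\xi))$. Duhamel's formula expresses the derivative of $e^{-tD_\varepsilon^2}$ as
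\[
-t\int_0^1e^{-rtD^2}(D\dot D+\dot DD)\,e^{-(1-r)tD^2}\,dr .
\]
Take the supertrace of its kernel on the diagonal. In the term coming from $\dot DD$, move the odd factor $\gamma(\xi)$ from the right end to the left end, which changes the sign. The two terms then combine through $\gamma(\xi+\eta)-\gamma(\xi)=\gamma(\eta)$. The variation of the volume form does not contribute, since $h_A=0$ for the flat metric.

Let $\psi(\xi,\eta)$ be the inner integral in the definition of $K$. It is a Schwartz function of $\xi$, smoothly in $\eta$. By Poisson summation,
\[
\dot h_A(t,\cdot)=u\,(2\pi)^{-n}\sum_{\xi\in\Z^n}\psi(\sqrt t\,\xi,\sqrt t\,\eta)=u\,t^{-n/2}K(\sqrt t\,\eta)+O(t^\infty).
\]
The heat expansion of a smooth family of differential operators may be differentiated in the parameter. For $\eta=e_1$ we obtain $\dot\omega_4=u\,\partial_{\eta_1}^4K(0)/24$. On the other hand, the variation of $\scal$ is $2(n-1)\Delta u$, and for $n=4$ the function $\alpha$ is quadratic in the curvature. Hence $\dot\omega_4=2(n-1)c\,u$.
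\end{proof}

\subsection{Rescaled operators of Dirac type}

The following device was used for differential forms in \cite{GBF}. Let $A$ be a geometric operator of Dirac type and $W\subset V^-$ a subrepresentation. For $s>0$, let $A_s$ be $A$ followed by multiplication by $s$ on $W$ and by $1$ on $W^\perp$. This is again a geometric operator. We write $\tr_W$ for the trace of the compression to $W$.

\begin{lemma}\label{lem:rescale}
Suppose that on a given $G$-manifold $AA^*$ preserves the sections of $WM$. Let $k_t(x,y)$ be the heat kernel of its restriction to them. Then
\[
h_{A_s}(t,\cdot)-h_A(t,\cdot)=\int_t^{s^2t}\dv J_\tau\,d\tau,\qquad
J_\tau^a(x)=\sum_b\tr_W\big(\gamma_a\gamma_b\nabla_bk_\tau\big)(x,x),
\]
where $\nabla_b$ acts on the first variable.
\end{lemma}

\begin{proof}
Choose an orthonormal eigenbasis $\phi_\nu$ of $AA^*$, with eigenvalues $\lambda_\nu$, such that each $\phi_\nu$ is a section of $WM$ or of $W^\perp M$. The sections $\psi_\nu=\lambda_\nu^{-1/2}D\phi_\nu$ with $\lambda_\nu>0$ form an orthonormal basis of $(\ker A)^\perp$. The $\phi_\nu$ and $\psi_\nu$ are also eigensections of $A_sA_s^*$ and $A_s^*A_s$. The eigenvalues which belong to $W$ are multiplied by $s^2$, and the others are unchanged. So the left-hand side is $f(s^2t)-f(t)$, where
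\[
f(t)=\sum e^{-t\lambda_\nu}\big(|\psi_\nu|^2-|\phi_\nu|^2\big)
\]
and the sum runs over the positive eigenvalues which belong to $W$. The vector field with components $\langle\gamma_aD\phi,\phi\rangle$ has divergence $\langle D^2\phi,\phi\rangle-|D\phi|^2$. Hence $f'(t)=\dv J_t$.
\end{proof}

Write $e^{-t\Delta}(x,x)\sim\sum_{j\ \mathrm{even}}t^{(j-n)/2}u_j(x)$ for the heat kernel on functions. Then $u_2=(4\pi)^{-n/2}\scal/6$. More generally, for $i\geq1$ the part of $u_{2i}$ which is linear in the curvature is a nonzero multiple of $\Delta^{i-1}\scal$ \cite{BGO}. So the invariant $\Delta u_{2i}$ is not zero.

\begin{cor}\label{cor:forms}
Let $n\geq4$, and let $c_k$ be arbitrary real numbers indexed by the even $k$ with $4\leq k\leq n$. There is a geometric operator with $\delta_k=c_k\,\Delta u_{k-2}$ for all these $k$.
\end{cor}

\begin{proof}
Let $A=\mathrm d+\mathrm d^*$, acting from odd to even forms, and let $W=\Lambda^0$. Then $J_\tau$ is $-\frac12$ times the gradient of the function $k_\tau(x,x)$, and so $\dv J_\tau=\frac12\Delta\big(k_\tau(x,x)\big)$. The operator $A$ has no defects by Corollary \ref{cor:positive}. Lemma \ref{lem:rescale} and the substitution $\tau=r^2t$ give
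\[
\delta_k(A_s)=\varphi_k(s)\,\Delta u_{k-2},\qquad\varphi_k(s)=\int_1^sr^{k-n-1}\,dr .
\]
Let $N$ be the number of indices $k$. Defects add under direct sums and change sign under $A\mapsto A^*$. The realizable vectors $(c_k)$ therefore form a subgroup of $\R^N$. It contains the image of the map $(s_1,\dots,s_N)\mapsto\big(\sum_i\varphi_k(s_i)\big)_k$. The Jacobian $\det(s_i^{k-n-1})$ is nonzero for distinct $s_i>0$, by Vandermonde's formula. A subgroup of $\R^N$ with an interior point is all of $\R^N$.
\end{proof}

Taking $c_4\neq0$ proves part (d). The corollary also shows that none of the conditions $\delta_k=0$ follows from the others. In particular, in every even dimension $n\geq4$ there is a geometric operator whose supertrace converges on all manifolds, but to a limit different from $\alpha$.

\subsection{Irreducible domains}

\begin{prop}\label{prop:B}
The operators of Example \ref{ex:B} have
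\[
\delta_4\big(B_j(z,z')\big)=\frac{j(j+2)}{288\pi^2}\,\log\Big|\frac z{z'}\Big|\;\Delta\scal .
\]
\end{prop}

\begin{proof}
The phases of $z$ and $z'$ do not affect $h_A$, and a common positive factor only rescales $t$. So we may take $z=s>0$ and $z'=1$. The operator is then $(B_j)_s$ with $W=S_{j-1}$, which has dimension $j$. Since $\delta_4$ is a universal multiple of $\Delta\scal$, it suffices to compute it for conformally flat metrics.

Put $\rho_{ab}=\rho(e_a\wedge e_b)$. Let $\tau_{ab}$ be the action of $e_a\wedge e_b$ on the first factor of $S^+\otimes S_j$, so that $\gamma_a\gamma_b=-\delta_{ab}+2\tau_{ab}$. The Casimir operator $-\sum_{a<b}\rho_{ab}^2$ of $S_q$ is $q(q+2)/2$. Expanding the Casimir operator $-\sum_{a<b}(\rho_{ab}-\tau_{ab})^2$ of the second factor shows that $-\sum_{a<b}\tau_{ab}\rho_{ab}$ is a scalar on each of $S_{j\pm1}$. Its value on $W$ is
\[
L=\tfrac14\big((j-1)(j+1)+3-j(j+2)\big)=\tfrac12(1-j).
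\]
Invariance under $\mathrm{Spin}(4)$ now gives
\begin{equation}\label{eq:traces}
\tr_W\tau_{ab}=\tr_W\rho_{ab}=0,\qquad\sum_b\tr_W(\tau_{ab}\rho_{bc})=\tfrac12\,jL\,\delta_{ac}.
\end{equation}

For a conformally flat metric, the curvature of $V^-M$ is
\[
\Omega_{ab}=-\rho(\mathsf Pe_a\wedge e_b+e_a\wedge\mathsf Pe_b).
\]
Here $\mathsf P$ is the Schouten tensor, $\tr\mathsf P=\scal/6$, and $\nabla\mathsf P$ is totally symmetric. Thus
\begin{equation}\label{eq:divO}
\sum_c\nabla_c\Omega_{bc}=-\tfrac16\sum_c\rho_{bc}\nabla_c\scal .
\end{equation}
The Weitzenb\"ock formula reads $B_jB_j^*=\Delta+2\sum_{a<b}\tau_{ab}\Omega_{ab}$. The trace-free part of $\mathsf P$ exchanges the two halves of $\Lambda^2\R^4$, while on $V^-$ both $\tau$ and $\rho$ vanish on the same half. So only the trace part $-\frac1{12}\scal\,\rho_{ab}$ of $\Omega_{ab}$ contributes. It follows that $B_jB_j^*$ preserves the sections of $WM$ and acts on them as $\Delta+\mathcal R$, with $\mathcal R=\frac16L\,\scal$. Lemma \ref{lem:rescale} applies.

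The heat kernel of $\Delta+\mathcal R$ in dimension four satisfies
\begin{equation}\label{eq:dk}
(\nabla_bk_t)(x,x)=\frac1{16\pi^2t}\Big(\frac12\nabla_b\Big(\frac{\scal}6-\mathcal R\Big)+\frac16\sum_c\nabla_c\Omega_{bc}\Big)+O(1)
\end{equation}
in the $C^\infty$ topology. This standard formula follows from the transport equations \cite[Section 2.5]{BGV}, as we recall. The leading coefficient of the off-diagonal expansion has vanishing derivative on the diagonal. In radial gauge the connection form is $\vartheta_c=\frac12\sum x^b\Omega_{bc}+\frac13\sum x^bx^a\nabla_a\Omega_{bc}+O(|x|^3)$. To first order in $x$, the next coefficient is that of the scalar Laplacian plus
\[
\int_0^1\Big(\sum_c\partial_c\vartheta_c-\mathcal R\Big)(rx)\,dr .
\]
By symmetry of the scalar heat kernel, the gradient of the scalar coefficient is half the gradient of its diagonal value $\scal/6$. This gives \eqref{eq:dk}.

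Combining \eqref{eq:traces}, \eqref{eq:divO} and \eqref{eq:dk}, we find
\[
J_t=\frac j{16\pi^2t}\Big(-\frac{1-L}{12}-\frac L{36}\Big)\grad\scal+O(1)
=-\frac{j(j+2)}{576\pi^2t}\grad\scal+O(1).
\]
Now take the divergence and integrate from $t$ to $s^2t$. The operator $B_j$ has no defect by Corollary \ref{cor:positive}, so the formula follows from Lemma \ref{lem:rescale}.
\end{proof}

We can now prove part (e).

\begin{cor}
Let $A$ be a geometric operator between representations of $G_n$, with $V^+$ irreducible. Its twist with $E$ satisfies the local index theorem unless $n=4$ and, up to orientation, $A=B_j(z,z')$ with $|z|\neq|z'|$. In that case it does not, and its defect is $m$ times the one in Proposition \ref{prop:B}.
\end{cor}

\begin{proof}
By Corollary \ref{cor:positive} we may assume $n\geq4$, and we go through the cases of Proposition \ref{prop:list}. In case (i) the twisted operator commutes with its adjoint, so $h_A=0=\alpha$. In case (ii) it is a multiple of a chiral operator, and Corollary \ref{cor:positive} applies. In case (iii) the only defect is a multiple of $\Delta\scal$. It does not depend on the orientation, and it can be computed with trivial $E$. So it is $m$ times the defect of $B_j(z,z')$.
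\end{proof}

\begin{cor}
On a closed oriented Riemannian four-manifold, let $\mathrm d^+=\frac12(1+*)\mathrm d$, and let $A=(\mathrm d^*,\mathrm d^+)\colon\Omega^1\to\Omega^0\oplus\Omega^2_+$, with the usual norms on forms. Then
\[
\lim_{t\searrow0}h_A(t,\cdot)=\alpha+\frac{\log2}{192\pi^2}\,\Delta\scal .
\]
\end{cor}

\begin{proof}
On one-forms we have $2(\mathrm d^+)^*\mathrm d^+=\mathrm d^*\mathrm d$, so $(\mathrm d^*,\sqrt2\,\mathrm d^+)$ is of Dirac type. Hence $A=B_1(z,z')$ with $|z/z'|=\sqrt2$.
\end{proof}

\end{document}
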